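\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Strange Attractors in a Simple System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gray--Scott equations with constant coefficients and periodic boundary conditions are proved to be chaotic. For every ratio of diffusion coefficients $D_u/D_v\ge 2$, including the value $2$ used in Pearson's simulations, they have strange attractors with a positive Liapunov exponent on nearly square domains. The parameter values concerned do not form a set of measure zero. At other parameter values infinitely many stable oscillating patterns coexist. For every ratio except $1/2$, and so even for equal diffusion coefficients, there are reaction rates that give a horseshoe on every sufficiently large square. The proofs do not use a computer.
\end{abstract}
\pagebreak

Irregular motion is found in the atmosphere, in flames, in heart tissue and in unstirred chemical reactors. It is usually attributed to deterministic chaos, and the usual evidence is a Liapunov exponent measured in a simulation. Such a measurement cannot tell an attractor from a long transient, and for partial differential equations there are few cases in which the question has been settled. In this article I prove that strange attractors occur in one of the simplest reaction--diffusion models.

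The model is that of Gray and Scott~\cite{GS}. Pearson~\cite{P} simulated it on a periodic square with a ratio of diffusion coefficients of $2$. He found twelve kinds of pattern, all arising from finite--amplitude perturbations, and measured a positive Liapunov exponent for one of them. Later numerical work found wave--induced chaos~\cite{MPSS}, explored the interaction of the Hopf and Turing instabilities~\cite{RM}, and related the chaos to a cycle of heteroclinic connections~\cite{NU}. The rigorous theory of the patterns concerns pulses, fronts, spots and other steady states~\cite{DKZ,WW}, most recently with computer assistance~\cite{CB}. I know of no published proof that the model has even one solution that is chaotic in time.

Chaos has been proved in several related systems. These include two coupled Brusselator cells~\cite{DIR}, a periodically forced Brusselator~\cite{LWY}, reaction--diffusion systems with specially designed sources~\cite{Vak}, and modified Ginzburg--Landau equations~\cite{TZ,OTZ}. Here nothing is added to the model, and only the two rates and the two sides of the domain are adjusted. As in~\cite{DIR,OTZ}, I work near a triple zero eigenvalue, an idea that goes back to Arneodo et al.~\cite{ACST}. The limiting equation is different, however, and its chaos has to be proved. In addition, the simplest construction fails at exactly Pearson's ratio, where a second spatial mode is needed.

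The model describes the reactions $U+2V\to 3V$ and $V\to P$ with a feed of $U$. The equations are
\begin{equation}\label{GS}
\begin{aligned}
U_t&=D_u\nabla^2U-UV^2+F(1-U),\\
V_t&=D_v\nabla^2V+UV^2-(F+k)V ,
\end{aligned}
\end{equation}
on an $L_1\times L_2$ rectangle with periodic boundary conditions. The phase space is the Sobolev space $H^2$. The diffusion coefficients are fixed and positive, and $d=D_u/D_v$. The uniform ``red'' state $U=1$, $V=0$ is always linearly stable. For $F>4(F+k)^2$ the kinetics has two more steady states, a saddle and the ``blue'' state. The lines of saddle--node and Hopf bifurcations meet at $F=k=1/16$.

I say that Eq.~\ref{GS} has a {\it strange attractor} if there is a three--dimensional manifold of positive nonuniform states, containing an open trapping region $\mathcal B$, with two properties. First, all solutions that start in some $H^2$ neighborhood of $\mathcal B$ converge exponentially to spatial translates of solutions in $\mathcal B$. Second, $\mathcal B$ carries an ergodic SRB measure~\cite{FOOT} with a positive Liapunov exponent, which governs the time averages of a subset of $\mathcal B$ of positive volume.

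\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge2$. Among the parameter values $(F,k,L_1,L_2)$ for which $(F,k,L_1/L_2)$ lies in any given neighborhood of $(\frac1{16},\frac1{16},1)$, the following occur.

(a) Equation~\ref{GS} has a strange attractor for a set of values that is not of Lebesgue measure zero.

(b) For some values it has infinitely many stable, nonuniform, time--periodic orbits, no two of which are translates of each other.

For $d=2$ these patterns depend on both space variables, and they coexist with red and blue states that are both linearly stable on the same domain.}

\medskip\noindent{\bf Theorem 2.} {\it Let $d\ne\frac12$. There are a nonempty open set of positive $(F,k)$ and a length $L_0$ for which Eq.~\ref{GS} has a horseshoe~\cite{FOOT}, and hence positive topological entropy, on every periodic square of side at least $L_0$.}
\medskip

Both theorems come from the equation
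\begin{equation}\label{J}
z'''+z''+zz'+\sigma z=0,\qquad \sigma>0 .
\end{equation}
Up to scaling it is the derivative of the equation $x'''+Ax''-x'^2+x=0$, with $\sigma=A^{-3}$, in which Sprott found chaos numerically~\cite{Sp}. I first analyze Eq.~\ref{J} for small $\sigma$, and then find it inside Eq.~\ref{GS}. The reduction of alternating slow and fast motion to a one--dimensional map follows formal work on other equations~\cite{FM}. Letters introduced in the analysis of Eq.~\ref{J} will be reused afterwards.

Put $w=z'+\sigma$ and $\mathbf w=(w,w')$. Then
\begin{equation}\label{zw}
z'=w-\sigma,\qquad w''+w'+zw=0,\qquad
\bigl(w'+w+\tfrac12z^2\bigr)'=-\sigma z .
\end{equation}
While $\mathbf w$ is very small, $z$ drifts downward. During the drift $w$ first decays and then, once $z<0$, grows, until it throws $z$ back to a positive value. The cycle closes when the drift runs from $W$ to $-W$, where
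\[
\lambda=\cos\frac{2\pi}{9},\qquad W=\lambda^2+\lambda,\qquad
\Lambda=\lambda+\tfrac12=\sqrt{W+\tfrac14},\qquad
\Omega=\sqrt{W-\tfrac14}.
\]
Note that $\lambda>\frac34$ and $W>1$. The identity $4\lambda^3-3\lambda=-\frac12$ gives
\begin{equation}\label{bal}
\tfrac23\Lambda^3=W .
\end{equation}

If $z'=-\sigma$ exactly, the equation for $w$ is solved by the Airy combination
\[
E_\psi(z)=\sqrt{\pi\Lambda}\,\sigma^{-1/6}e^{(z-W)/2\sigma}
\bigl[\cos\psi\,{\rm Bi}(s)+\sin\psi\,{\rm Ai}(s)\bigr],
\qquad s=\sigma^{-2/3}(\tfrac14-z).
\]
On the section $z=1$ I use the coordinates $(\psi,\ell)$ defined by
$\mathbf w=e^\ell\bigl(E_\psi(1),-\sigma\,\partial_zE_\psi(1)\bigr)$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\sigma=\frac23\Omega^3/(2\pi M+\beta)$, with $M$ an integer. Let $(\psi,\ell,\beta)$ range over a compact box in which $|\psi|<\pi/2$. For large $M$, Eq.~\ref{zw} defines a return map to the section, and this map is an embedding. As $M\to\infty$ it converges, with all derivatives in $(\psi,\ell,\beta)$, to
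\begin{equation}\label{ret}
\bar\psi=\beta+\Omega\xi+c_1,\qquad \bar\ell=-\tfrac12\xi+c_2,\qquad
\xi=-\frac{\ell+\log\cos\psi}{\lambda},
\end{equation}
where $c_1$ and $c_2$ are real constants.}

\medskip\noindent{\it Proof.} Let $(\psi,\ell,\beta)$ vary in a small fixed complex neighborhood of the box. Solutions will be continued along polygonal paths in complex time with bounded imaginary part. They depend holomorphically on the data, so by Cauchy's estimates it suffices to prove uniform convergence. Put $T=20\log M$, and let $O^*$ denote a bound that holds up to a fixed power of $T$.

For $\tau=O(T)$ with bounded imaginary part, the Airy asymptotics~\cite{Olv} and Eq.~\ref{bal} give
\begin{align}
E_\psi(-W-\sigma\tau)&=e^{\lambda\tau}\bigl[\cos\psi+O^*(\sigma)\bigr],\label{A1}\\
E_\psi(W-\sigma\tau)&=\sqrt{\Lambda/\Omega}\;e^{-\tau/2}
\bigl[\cos(\Omega\tau+\psi-\beta-\tfrac\pi4)+O^*(\sigma)\bigr].\label{A2}
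\end{align}
Both formulas may be differentiated in $\tau$.

Consider first the drift. Define the envelope
\[
S(z)=\exp\Bigl(\frac1{|\sigma|}\int_{{\rm Re}\,z}^{W}
\bigl(-\tfrac12+{\rm Re}\sqrt{\tfrac14-\zeta}\,\bigr)\,d\zeta\Bigr).
\]
It equals $1$ at $\pm W$, by Eq.~\ref{bal}, and decreases from both ends toward $z=0$. Suppose that $z'=-\sigma$, that ${\rm Im}\,z=O(\sigma)$, and that ${\rm Re}\,z$ decreases within $[-W,W]$. The functions ${\rm Bi}(s)$ and ${\rm Ai}(s)$, and their time derivatives, are then bounded by $C\exp(\pm\frac23({\rm Re}\,s)_+^{3/2})$ respectively. Their Wronskian in time has modulus $|\sigma|^{1/3}/\pi$. So the linear propagator for $\mathbf w$ from $z_1$ to $z_2$ has norm at most $C|\sigma|^{-1/3}S(z_2)/S(z_1)$.

Now take a drift of duration $O(1/|\sigma|)$ on which $S=O(\sigma^{10})$, with $|\mathbf w|\le CS$ initially. As long as the true solution obeys $|\mathbf w|\le|\sigma|^{-1}S$, its $z$ component differs from the uniform drift by $O(\sigma^8)$. Variation of constants then gives
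\begin{equation}\label{lin}
|\mathbf w-\mathbf w_{\rm linear}|
\le C|\sigma|^{-1/3}\,|\sigma|^{8}\,|\sigma|^{-2}S=O(\sigma^5)\,S .
\end{equation}
The assumed bound is therefore never reached, and Eq.~\ref{lin} holds throughout.

This applies to the drift from $z=1$ to $z=-W-\sigma(\xi-T)$, on which $S=O(e^{-\lambda T})$. Call the time of arrival $t=-T$. Since $e^\ell\cos\psi=e^{-\lambda\xi}$, Eq.~\ref{A1} gives
\begin{equation}\label{in}
z(-T)=-W-\sigma(\xi-T)+O(\sigma^8),\qquad
\mathbf w(-T)=e^{-\lambda T}\bigl[(1,\lambda)+O^*(\sigma)\bigr].
\end{equation}

Consider next the jump, $-T\le t\le T$. At $\sigma=0$, Eq.~\ref{zw} contains the damped oscillator $z''+z'+\frac12z^2=\frac12W^2$. This has a saddle at $-W$ with unstable eigenvalue $\lambda$, and a focus at $W$ with eigenvalues $-\frac12\pm i\Omega$. Since energy decreases, the branch $z_0(t)$ of the unstable manifold that enters the potential well tends to the focus. Let $w_0=z_0'$, and choose the origin of time so that $w_0=e^{\lambda t}+O(e^{2\lambda t})$ as $t\to-\infty$. As $t\to+\infty$, $w_0$ is a nonzero solution of a linear equation whose coefficients converge exponentially. Hence, with the corresponding formula for $w_0'$,
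\begin{equation}\label{tail}
w_0=e^{-t/2}\bigl[C_0\cos(\Omega t+\phi_0)+o(1)\bigr],\qquad C_0>0 .
\end{equation}

Let $S_0(t)$ be $e^{\lambda t}$ for $t\le0$ and $e^{-t/2}$ for $t\ge0$. The propagator of $w''+w'+z_0w=0$ from $r$ to $t\ge r$ is at most $CS_0(t)/S_0(r)$, again because the coefficients converge exponentially at both ends. Put $D=|\mathbf w-\mathbf w_0|/S_0$. While $D\le1$, Eqs.~\ref{zw} and \ref{in} imply
\[
|z-z_0|(t)\le O^*(\sigma)+\int_{-T}^tS_0D\,dr,\qquad
D(t)\le O^*(\sigma)+C\int_{-T}^t|z-z_0|\,dr .
\]
Insert the first inequality in the second and use $t-r\le(1+|t|)(1+|r|)$. The function $\tilde D=D/(1+|t|)$ then satisfies
\[
\tilde D(t)\le O^*(\sigma)+C\int_{-T}^t(1+|r|)^2S_0(r)\tilde D(r)\,dr .
\]
The kernel is integrable on the whole line. By Gronwall's inequality, $D$ and $z-z_0$ are $O^*(\sigma)$ on $[-T,T]$.

The integral $\int_{-T}^Tz_0\,dt$ has a finite limit, say $Wc_0$, and $\mathbf w(\pm T)=O(\sigma^{10})$. Integration of the last identity in Eq.~\ref{zw} gives
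\[
\tfrac12z(T)^2=\tfrac12W^2+\sigma W(\xi-T-c_0)+o(\sigma).
\]
Thus $z(T)=W-\sigma\tau$ with $\tau=T-\xi+c_0+o(1)$. Compare Eq.~\ref{tail} at $t=T$ with Eq.~\ref{A2} at this $\tau$. The linear solution through the point reached is $e^{\bar\ell}E_{\bar\psi}$, where
\[
\bar\ell-\tfrac12\tau=-\tfrac12T+\log\bigl(C_0\sqrt{\Omega/\Lambda}\bigr)+o(1),\qquad
\Omega\tau+\bar\psi-\beta-\tfrac\pi4=\Omega T+\phi_0+o(1).
\]
This is Eq.~\ref{ret}.

On the remaining drift to $z=1$ we have $S=O(e^{-T/2})$, so Eq.~\ref{lin} applies again. In this range the map from the two Airy coefficients to $\mathbf w/S$ is bounded and has a bounded inverse. So $(\bar\psi,\bar\ell)$ changes by only $o(1)$. The same is true of the time correction $O(\sigma^7)$ needed to land exactly on the section.

For real data both crossings of the section are transverse, so the map is a local diffeomorphism. All return times are $2W/\sigma+O(1)$. If two points had the same image, one would therefore flow to the other in bounded time. This is impossible, because $z$ decreases strictly during such a time. $\square$
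\medskip

The map in Eq.~\ref{ret} has rank one. The next step extracts from it the H\'enon family with zero Jacobian,
\[
Q_a(X,Y)=(1-aX^2+Y,\,0).
\]
The rescaling is the one used at homoclinic tangencies~\cite{PT}.

\medskip\noindent{\bf Lemma 2.} {\it Fix a compact box of $(X,Y,a)$ with $a>0$. After changes of coordinates and of parameter, iterates of the return maps of Lemma 1 approximate $Q_a$ on this box as closely as desired, with any prescribed number of derivatives in $(X,Y,a)$.}

\medskip\noindent{\it Proof.} Replace $\ell$ by $\eta=\ell-c_2+(\psi-\beta-c_1)/2\Omega$. Equation~\ref{ret} becomes
\[
\bar\psi=h_\omega(\psi)-\frac\Omega\lambda\eta,\qquad\bar\eta=0,\qquad
h_\omega(\psi)=\omega+\frac{\psi}{2\lambda}-\frac\Omega\lambda\log\cos\psi ,
\]
where $\omega=(1-\frac1{2\lambda})\beta+{\rm const}$ can take any value. The function $h_\omega$ has $h''>0$ and tends to $+\infty$ at $\pm\pi/2$. Its minimum point $c$ does not depend on $\omega$.

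For $b>c$ let $\hat b<c$ satisfy $h_0(\hat b)=h_0(b)$. The quantity $h_0(b)-h_0(c)-(b-\hat b)$ is negative for $b$ near $c$ and positive for $b$ near $\pi/2$. Choose $b$ where it vanishes, and put $\omega_0=b-h_0(b)$. Then $h_{\omega_0}$ maps $c\mapsto\hat b\mapsto b\mapsto b$, and each of $[\hat b,c]$ and $[c,b]$ is mapped onto $[\hat b,b]$. By strict convexity,
\begin{equation}\label{cvx}
\frac1{|h'(\hat b)|}+\frac1{h'(b)}<\frac{c-\hat b}{b-\hat b}+\frac{b-c}{b-\hat b}=1 .
\end{equation}
So the fixed point continues to $b(\omega)$, with multiplier $m(\omega)>1$. Equation~\ref{cvx} also shows that, at $\omega_0$,
\begin{equation}\label{tr}
\frac{d}{d\omega}\bigl[h_\omega^2(c)-b(\omega)\bigr]=\frac{m}{m-1}-|h'(\hat b)|\ne0 .
\end{equation}

Let $\chi_\omega$ be the analytic linearizing map at the fixed point, so that $\chi_\omega(0)=b(\omega)$ and $h_\omega(\chi_\omega(\zeta))=\chi_\omega(m\zeta)$. The point $c$ has a backward orbit in $(c,b)$ that converges to $b$. The functional equation therefore extends $\chi_\omega$ to a neighborhood of a point $\zeta_c(\omega)$ with $\chi_\omega(\zeta_c)=c$ and $\chi_\omega'(\zeta_c)\ne0$. Define
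\[
\Gamma(\psi,\eta,\omega)=\chi_\omega^{-1}\circ h_\omega\bigl(h_\omega(\psi)-\Omega\eta/\lambda\bigr).
\]
Then $\Gamma_\psi(c,0,\omega)=0$. At $(c,0,\omega_0)$ we have $\Gamma=0$, while $\Gamma_{\psi\psi}$, $\Gamma_\eta$ and, by Eq.~\ref{tr}, $\Gamma_\omega$ are nonzero. Hence there are $\omega_n\to\omega_0$ at which $m^n\Gamma(c,0,\omega)=\zeta_c$.

The first component of the $(n+2)$nd iterate is $\chi_\omega(m^n\Gamma)$. With $K=m(\omega_n)^n$, set
\[
\psi=c+X/K,\qquad\eta=Y/K^2,\qquad\omega=\omega_n+A/K^2 .
\]
Then $m(\omega)^n=K(1+O(nK^{-2}))$ and $\zeta_c(\omega)=\zeta_c(\omega_n)+O(K^{-2})$. By Taylor's formula the rescaled iterate converges, uniformly on bounded complex sets, to
\[
\bar X=\chi'(\zeta_c)\bigl(\Gamma_\omega A+\tfrac12\Gamma_{\psi\psi}X^2+\Gamma_\eta Y\bigr),\qquad \bar Y=0 .
\]
Linear scalings reduce this to $\bar X=A+X^2+Y$. Replacing $(A,X,Y)$ by $(-a,-aX,-aY)$ gives $Q_a$. Take first $n$ and then $M$ large. $\square$

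\medskip\noindent{\bf Lemma 3.} {\it Let a family of embeddings be close enough to $Q_a$, with sufficiently many derivatives, for $|X|,|Y|\le3$ and $1\le a\le7$. Then it has a trapping region with an ergodic SRB measure for a set of $a$ of positive measure, infinitely many sinks for some $a$, and a horseshoe for $a$ near $6$.}

\medskip\noindent{\it Proof.} These are consequences of known theorems, whose hypotheses I check. Wang and Young~\cite{WY}, extending~\cite{BC}, consider a $C^3$ family of maps of a rectangle into the interior of its axis $Y=0$. They make three assumptions at one value $a_*$. The map of the axis is a Misiurewicz map, as is a quadratic map whose critical orbit lands on a repelling fixed point. The critical orbit crosses the continuation of that orbit with nonzero speed in $a$. The $Y$ derivative is nonzero at the critical point. Their conclusion is that every sufficiently $C^3$ close family of embeddings has an SRB measure for a set of $a$ of positive measure.

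Take the rectangle $|X|\le1.1$, $|Y|\le0.05$, and the root $a_*\approx1.544$ of $a^3-2a^2+2a-2=0$. The critical orbit is $0\mapsto1\mapsto1-a_*\mapsto a_*-1$. Its last point is the positive fixed point $X_+$, with multiplier $-2a_*(a_*-1)<-1$. Since $dX_+/da<0$, the function $1-a+X_+(a)$ has a simple zero. The $Y$ derivative is $1$. So the theorem applies. The maps contract area, so the second exponent is negative. Ergodic components of the measure are then SRB measures and govern sets of positive area~\cite{PS}.

At $a=2$ the critical orbit lands on the negative fixed point $X_-=-1$. An arc of its local unstable manifold is mapped diffeomorphically by an iterate onto a neighborhood of $0$ in the axis. The first component of $Q_a^2(X,0)$, minus $X_-(a)$, has a nondegenerate critical point at $X=0$. The critical value $1-a-X_-(a)$ vanishes at $a=2$ with derivative $-\frac43$. Local stable and unstable manifolds vary smoothly with the map, invertible or not. A nearby family of embeddings therefore has a generically unfolded quadratic homoclinic tangency to an area--contracting saddle. By the theorem of Newhouse and Robinson~\cite{NR}, a $C^3$ family with such a tangency has nearby parameter values with infinitely many sinks.

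At $a=6$ the two intervals $\frac1{12}\le X^2\le\frac14$ are each mapped onto $[-\frac12,\frac12]$ with slope at least $\sqrt{12}$ in modulus. This hyperbolic set becomes a horseshoe for every $C^1$ close embedding~\cite{PT}. $\square$
\medskip

It remains to find Eq.~\ref{J} in the Gray--Scott model. I say that a family of equations {\it reproduces} Eq.~\ref{J} if the following holds for every compact set of $(z,z',z'',\sigma)$ with $\sigma>0$. Along suitable arcs of parameters, indexed by $\sigma$, there are locally invariant three--dimensional manifolds. On them, after a change of coordinates and of the unit of time, the vector field is as close as desired to Eq.~\ref{J} on that set, with any prescribed number of derivatives. If time must also be reversed, the family reproduces Eq.~\ref{J} {\it backward}.

\medskip\noindent{\bf Lemma 4.} {\it Consider a smooth family with parameters $\alpha$,
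\[
x'=y,\qquad y'=G(x,y,R,\alpha),\qquad R'=R\,H(x,y,R,\alpha).
\]
Suppose that $G=G_x=G_y=H=0$ at a point with $y=R=0$, and that the derivative of $(G,G_x,G_y,H)$ with respect to $(x,\alpha)$ has rank four there. Suppose also that $G_{xx}\ne0$. Then, in the region $R>0$, the family reproduces Eq.~\ref{J} if $G_RH_x<0$, and does so backward if $G_RH_x>0$.}

\medskip\noindent{\it Proof.} Let $\iota=-{\rm sign}(G_RH_x)$ and $\rho=\sigma/|G_RH_x|$. By the implicit function theorem, choose $x_0$ and $\alpha$ so that $G=G_x=H=0$ and $G_y=-\iota\varepsilon$ at $(x_0,0,\varepsilon^3\rho)$. Put
\[
x=x_0+\varepsilon^2X,\qquad y=\varepsilon^3Y,\qquad R=\varepsilon^3\rho(1+\varepsilon Z),
\]
and use the time $\varepsilon t$. Up to $O(\varepsilon)$, with derivatives,
\[
X'=Y,\qquad Y'=-\iota Y+\tfrac12G_{xx}X^2+G_R\rho Z,\qquad Z'=H_xX .
\]
For $z=-G_{xx}X$ this system is equivalent to $z'''+\iota z''+zz'+\iota\sigma z=0$. $\square$
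\medskip

In Eq.~\ref{GS} put $U=(F+k)F^{-1/2}(1+u)$ and $V=F^{1/2}(1+v)$. Measure time in units of $1/(F+k)$, and use angles $\theta_1,\theta_2$ of period $2\pi$ as space variables. The result is
\begin{equation}\label{uv}
u_t=d\Delta u+f(\mu-2u-2v-N),\qquad v_t=\Delta v+u+v+N,
\end{equation}
where $N=2uv+v^2+uv^2$, $\Delta=q_1\partial_{\theta_1}^2+q_2\partial_{\theta_2}^2$, and
\[
f=\frac F{F+k},\qquad\mu=\frac{\sqrt F}{F+k}-2,\qquad q_j=\frac{4\pi^2D_v}{(F+k)L_j^2}.
\]
This change of parameters is a diffeomorphism onto $0<f<1$, $\mu>-2$, $q_j>0$. The point $F=k=\frac1{16}$ is $f=\frac12$, $\mu=0$.

At $\mu=0$ the origin is a steady state. The linearization on a Fourier mode with $\Delta=-q$ has
\begin{equation}\label{disp}
\text{trace}=1-2f-(d+1)q,\qquad\text{determinant}=q(dq+2f-d).
\end{equation}
When the determinant vanishes, the null vector is $(q-1,1)$. In each case below the critical modes are the constants and one or both pairs $\cos\theta_j,\sin\theta_j$.

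I use the center manifold theorem with parameters and symmetry~\cite{HI}. The manifold is invariant under translations and reflections, and has any desired finite smoothness. If the rest of the spectrum is stable, it attracts exponentially with asymptotic phase. Every point of the critical space is a translate of one that is even in both angles, so the same is true on the manifold. It therefore suffices to study even solutions.

Let a bar denote the spatial mean, and put $x=\bar v$ and $y=x'$. Averaging Eq.~\ref{uv} gives the exact relations
\begin{equation}\label{mean}
\bar u=y-x-\bar N,\qquad y'=(1-2f)y+f(\mu+\bar N)+\bar N' .
\end{equation}
For a critical mode let $A_j$ be the coefficient of $\cos\theta_j$ in $v$, and let $R_j=A_j^2$. Write the same coefficients of $u$ and $N$ as $r_jA_j$ and $n_jA_j$, and write $A_j'=g_jA_j$, so that $R_j'=2g_jR_j$. Translation by half a period reverses $A_j$. Hence $r_j$, $n_j$, $g_j$ and the means are even in each amplitude, and are smooth functions of the $R_j$ at the cost of finitely many derivatives. Equation~\ref{uv} gives, again exactly,
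\begin{equation}\label{mode}
g_j=1-q_j+r_j+n_j,\qquad r_j'+g_jr_j=-(dq_j+2f)r_j-2f-fn_j .
\end{equation}

{\it Suppose first that $d>1$ and $d\ne2$.} Take $f=\frac12$, $\mu=0$, $q_1=1-1/d$, and any $q_2>q_1$. By Eq.~\ref{disp} the constants have a double zero eigenvalue, $\cos\theta_1$ has a simple one, and the rest of the even spectrum is stable. The reduced equations for $(x,y,R_1)$ have the form in Lemma 4, with $H=2g_1$.

The leading terms of $\bar N$ are $2xy-x^2+(q_1-\frac12)R_1$, and the coefficient of $x$ in $n_1$ is $2(q_1-1)$. The linear part of $r_1'$ involves only $y$, $R_1$ and $\mu$. Equations~\ref{mean} and \ref{mode} therefore give
\[
G_{xx}=-1,\qquad G_R=\frac{d-2}{4d},\qquad H_x=-\frac{2(2d-1)}{d^2-1}.
\]
The derivative of $(G,G_x,G_y,H)$ with respect to $(\mu,x,f,q_1)$ is triangular, with diagonal entries $\frac12$, $-1$, $-2$ and $-2d/(d+1)$. So Eq.~\ref{J} is reproduced on an attracting manifold when $d>2$, and is reproduced backward when $1<d<2$.

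At Pearson's ratio $G_R$ vanishes, because $2uv+v^2$ is zero on the null vector $(-\frac12,1)$. I treat this case, and also $d\le1$, by expanding about
\[
\mu=0,\qquad f=\tfrac14d,\qquad q_1=q_2=\tfrac12 .
\]
For $d\neq\frac12$, each of $\cos\theta_1$ and $\cos\theta_2$ has a simple zero eigenvalue. The higher modes have $q\ge1$ and are stable. For $d=2$ the coordinates on the manifold are $(x,y,R_1,R_2)$, and the manifold attracts. For $d\le1$ the constants have only one zero eigenvalue, and the coordinates are $(x,R_1,R_2)$.

Write $f=\frac14d+\varphi$, $q_j=\frac12+p_j$ and $r_j=-\frac12+\tilde r_j$. Let $O_m$ denote terms of order at least $m$ in $x,y,R_j,p_j,\varphi$ and $\mu$, with $\mu$ counted twice. Thus $A_j$ has order $\frac12$. By translation symmetry the second harmonics are at least quadratic in the amplitudes, and the higher harmonics at least cubic. The pure terms $A_iA_j$ in the second harmonics are forced only by $2uv+v^2$ on the null vector, so they vanish. The second harmonics therefore have order at least $2$, and the higher ones at least $\frac32$. Together they contribute $O_2$ to $n_j$ and $O_3$ to $\bar N$. With $i$ the index other than $j$, substitution in $N$ gives
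\begin{align}
n_j&=2y-x-\tfrac38R_j-\tfrac34R_i+O_2,\label{n}\\
\bar N&=2xy-x^2+\sum_jR_j\bigl(\tilde r_j-x+\tfrac12y\bigr)+O_3 .\label{Nbar}
\end{align}
Equation~\ref{mode} becomes $\tilde r_j=g_j+p_j-n_j$ and
\[
\tilde r_j'+(d-\tfrac12)\tilde r_j=\tfrac12(d-1)p_j-\varphi+\tfrac14(2-d)n_j+O_2 .
\]
Here $\tilde r_j'=y\,\partial_x\tilde r_j+O_2$ is itself $O_2$. For $d\le1$ this is because Eq.~\ref{mean} makes $y=O_2$. For $d=2$ it is because the last display forces $\partial_x\tilde r_j=0$ at the origin. Consequently
\begin{equation}\label{g}
g_j=\kappa(n_j-\nu_j)+O_2,\qquad\kappa=\frac{3d}{4d-2},\qquad
\nu_j=\frac23p_j+\frac{4\varphi}{3d}.
\end{equation}

{\it Now let $d=2$.} Then $\kappa=1$ and $\tilde r_j=\frac12\nu_j-\varphi+O_2$, and $(\mu,\varphi,\nu_1,\nu_2)$ are independent parameters. With $R=R_1+R_2$ we have $\bar N'=(2y-2x-R)y+O_3$. So $y'=G$, where
\begin{equation}\label{G}
G=\tfrac12\mu-\bigl(2\varphi+x+\tfrac34R-2y\bigr)y-\tfrac12x(x+R)
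+\tfrac14\sum_j(\nu_j-2\varphi)R_j+O_3 .
\end{equation}
I look near a pattern of stripes crossed by much weaker stripes. For small $\varepsilon>0$ put
\[
\delta=\varepsilon^5,\qquad\rho=\tfrac{136}9\sigma\varepsilon^3,\qquad
\gamma=\tfrac{17}8\varepsilon-\tfrac{33}{32}.
\]
Choose $x_0$ and the four parameters so that, at $(x,y,R_1,R_2)=(x_0,0,\delta,\delta^2\rho)$,
\[
G=0,\qquad G_x=-\gamma\delta^2,\qquad g_1=g_2=0,\qquad G_{R_1}=-\tfrac38\gamma\delta^2 .
\]
At the origin the derivative of these five equations with respect to $(\mu,x_0,\nu_1,\nu_2,\varphi)$ is triangular and invertible. The solution has $\mu=\frac14\delta^2+O(\delta^3)$ and, up to $O(\delta^2)$,
\begin{equation}\label{val}
\begin{gathered}
x_0=-\tfrac12\delta,\qquad\nu_1=\tfrac18\delta,\qquad\nu_2=-\tfrac14\delta,\qquad
2\varphi=\tfrac98\delta,\\
G_y=-\tfrac{11}8\delta,\qquad G_{R_2}=-\tfrac3{32}\delta .
\end{gathered}
\end{equation}

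Set $x=x_0+\delta^2X$, $y=\delta^3Y$, $R_1=\delta+\delta^2P$ and $R_2=\delta^2\rho(1+\delta Z)$, and use the time $\delta t$. Up to smooth errors $O(\delta)$, uniform as $\rho\to0$,
\begin{gather*}
X''+\tfrac{11}8X'+\gamma\bigl(X+\tfrac38P\bigr)=-\tfrac12X(X+P)-\tfrac3{32}\rho Z,\\
P'=-2X-\tfrac34P,\qquad Z'=-2X-\tfrac32P .
\end{gather*}
Use $P'$ and $P''$ as coordinates in place of $X$ and $X'$. To the same accuracy,
\begin{gather*}
P'''+\tfrac{17}8(P''+\varepsilon P')=\tfrac14P'^2-\tfrac18PP'-\tfrac{15}{64}P^2+\tfrac3{16}\rho Z,\\
Z'=P'-\tfrac34P .
\end{gather*}
Finally replace $P$ by $\varepsilon^2P$ and $Z$ by $\varepsilon Z$, and use the time $\varepsilon\delta t$. Since $\delta/\varepsilon^4=\varepsilon$, the full reduced system is
\begin{gather*}
\varepsilon P'''+\tfrac{17}8(P''+P')=-\tfrac{15}{64}P^2+\tfrac{17}6\sigma Z+O(\varepsilon),\\
Z'=-\tfrac34P+O(\varepsilon).
\end{gather*}
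The only fast variable is $P''$, and it relaxes at the rate $17/(8\varepsilon)$. By Fenichel's theorem~\cite{Fen} there is, over any compact set, a three--dimensional slow manifold that attracts with asymptotic phase. Its vector field converges, with derivatives, to the one obtained by setting $\varepsilon=0$. Differentiate that limiting equation once and put $z=\frac{15}{68}P$. The result is Eq.~\ref{J}, which is thus reproduced on an attracting manifold for $d=2$ as well.

Both $R_1$ and $R_2$ are positive on this manifold, so the patterns depend on both space variables. By Eq.~\ref{G} the blue state lies at $x=\frac12\delta+O(\delta^2)$, with $y=R_1=R_2=0$. There, to first order,
\[
G_x=-\tfrac12\delta,\qquad G_y=-\tfrac{13}8\delta,\qquad
g_1=-\tfrac58\delta,\qquad g_2=-\tfrac14\delta .
\]
All four are negative, so the blue state is linearly stable.

{\it Last, let $d\le1$ and $d\ne\frac12$.} Scale $x,R_j,p_j,\varphi$ by $\delta$ and $\mu$ by $\delta^2$, use the time $\delta t$, and let $\delta\to0$. With $s=2-4/d$, Eqs.~\ref{mean} and \ref{n}--\ref{g} converge to
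\begin{gather*}
sx'=\mu-x^2+\sum_jR_j\bigl(g_j+p_j+\tfrac38R_j+\tfrac34R_i\bigr),\\
R_j'=2g_jR_j,\qquad g_j=-\kappa\bigl(\nu_j+x+\tfrac38R_j+\tfrac34R_i\bigr).
\end{gather*}
It suffices to apply Lemma 4 to this limit. Take the coordinates $(\frac12\log R_1,g_1,R_2)$ and the parameters $(\nu_1,p_1,p_2,\mu)$. Then
\[
x=-\frac{g_1}\kappa-\nu_1-\tfrac38R_1-\tfrac34R_2,\qquad
g_2=g_1-\kappa\bigl[\tfrac23(p_2-p_1)+\tfrac38(R_1-R_2)\bigr],
\]
and $g_1'=-(\kappa/s)\Psi$, where
\begin{align*}
\Psi={}&\mu-x^2+p_1R_1+p_2R_2+\tfrac38(R_1^2+R_2^2)+\tfrac32R_1R_2\\
&+(1+\tfrac34s)R_1g_1+(1+\tfrac32s)R_2g_2 .
\end{align*}
At $R_1=1$, $g_1=R_2=0$, impose in turn $\Psi_{g_1}=0$, $\Psi_{R_1}=0$, $g_2=0$ and $\Psi=0$. These conditions form a nonsingular triangular system for $\nu_1,p_1,p_2,\mu$. They give
\[
x=\frac{3(6-5d)}{16d-8},\qquad p_1=-\tfrac34(1+x),\qquad p_2=p_1-\tfrac9{16}.
\]
At this point
\[
\Psi_{R_1R_1}=\frac{15}{32},\qquad
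\Psi_{R_2}=\frac3{16}\,\frac{16-11d}{4d-2},\qquad
\frac{\partial g_2}{\partial R_1}=-\frac38\kappa .
\]
None of these is zero. By Lemma 4, Eq.~\ref{J} is reproduced either forward or backward.

\medskip\noindent{\it Proof of Theorems 1 and 2.} Fix $n$ and $M$ in Lemma 2 so that Lemma 3 applies to the resulting family of maps and to all nearby families. Only a compact interval of $\sigma>0$ and a compact set of orbit segments are involved, and the section is transverse. Any family that reproduces Eq.~\ref{J} therefore has an arc of parameters whose return maps satisfy Lemma 3. The same holds on all small translates of the arc, because the invariant manifolds persist.

For $d\ge2$ the reproduction is forward, and the manifold with its spatial translates attracts with asymptotic phase. The parameters are as close as desired to $F=k=\frac1{16}$, and $q_2$ may be taken as close as desired to $q_1$. The states on the manifold are nonuniform and close to a positive constant state. Suspension of the trapping region and its SRB measure gives a strange attractor. This happens for a set of $\sigma$ of positive measure on every small translate of the arc, so by Fubini's theorem the parameter set cannot have measure zero. The sinks give periodic orbits that are asymptotically stable up to translation. Distinct orbits are not translates, since positive critical amplitudes $A_j$ fix the spatial phase. The additional statements for $d=2$ were checked above. This proves Theorem 1.

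A horseshoe survives time reversal and small perturbations. For each $d\ne\frac12$ one therefore exists for $(F,k)$ in an open set and $L_1,L_2$ in open intervals $I_1,I_2$. Every sufficiently large $L$ is an integer multiple both of a number in $I_1$ and of a number in $I_2$. The solutions then extend periodically to the square of side $L$. This proves Theorem 2. $\square$
\medskip

At the ratio $2$ both the red and the blue state are stable, so from either of them the attractor can be reached only by a finite--amplitude perturbation. Pearson's patterns also arose in this way. Nor is $2$ a threshold. If $d$ is carried along as a further parameter, the persistence argument just given yields strange attractors for all $d$ in some interval below $2$.

Pearson saw no pattern formation with equal diffusion coefficients. Theorem 2 shows that chaotic nonuniform solutions exist in that case too, near $F=1/64$, $k=3/64$. There is no conflict. For $d\le1$ the center manifold has an unstable normal direction, so a simulation would not settle on these solutions.

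The attractors constructed here have small amplitude. They occupy narrow parameter windows and domains about one wavelength across, which for Pearson's diffusion coefficients is a side of about $0.08$. The theorems do not cover the chaos of dividing spots that he found at $F=.02$, $k=.059$, and on large squares they give horseshoes but not attractors. They do show that two species with cubic autocatalysis, in a uniform and unforced medium, can sustain chaos indefinitely when one diffuses only twice as fast as the other.

\begin{thebibliography}{99}
\bibitem{FOOT} An SRB (Sinai--Ruelle--Bowen) measure is an invariant probability measure that has a positive Liapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. By a horseshoe of Eq.~\ref{GS} I mean a compact invariant set of positive solutions on which a return map is conjugate to the full shift on two symbols. A horseshoe need not attract.
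\end{thebibliography}

\end{document}
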